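# Transparency Windows in the Linear Response of a Periodically Driven Thermal Dipolar Gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We analyze the heating of a non-degenerate dipolar Bose gas whose axial trap frequency is weakly modulated, using the full linearized Boltzmann equation with no moment closure. The absorption spectrum contains infinitely many dips, or "transparency windows", that the Gaussian method of averages misses. They lie at combinations of the trap frequencies, and their relative depth stays finite as the collision rate tends to zero. We determine exactly which windows are open, obtain their weak-collision line shapes, and show that one family appears only for obliquely tilted dipoles. We also prove a sum rule and closed-form bounds that hold at every collision rate. For $^{164}$Dy polarized along the trap axis, the heating at twice the axial frequency is at least 19% above the Gaussian prediction. At four times that frequency it is at least 15% below its first-order value.

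## I. Introduction

Polarized magnetic atoms scatter anisotropically even at the lowest energies [1]. A thermal gas of such atoms therefore relaxes at a rate that depends on the polarization axis. This effect has been observed in erbium [2] and used to measure the scattering length of dysprosium [3].

Wang, Sykes and Bohn [4] studied how such a gas responds to a periodic modulation of its trap. They extended the method of averages [5] to dipolar collisions and obtained nine linear Enskog equations for the second moments of a distribution assumed to remain Gaussian. Later work treated rethermalization [6], viscosity [7] and hydrodynamic damping [8]. The Gaussian closure remains the analytic description of the dilute trapped dipolar gas [9].

For isotropic scatterers this closure is known to be inexact. Simulations and fourth-order moment calculations change the damping of the lowest modes appreciably [10,11], though they do not bound the error. Recent theorems on the trapped Boltzmann equation address stability and decay in the absence of a drive [12,13].

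Here we remove the closure from the driven problem, with three main results.

1. At every collision rate, the absorption obeys explicit bounds and an exact sum rule. A second-moment closure accounts for less than 65% of that sum rule.
2. The absorption is suppressed at infinitely many combination frequencies, which we classify for every scattering length and dipole angle.
3. For weak collisions these transparency windows make up the entire deviation from first-order theory. In commensurate traps the error is bounded uniformly in the drive frequency.

To our knowledge, the windows at higher harmonics and combination frequencies have not been described before. The tools we adapt are classical: Kohler's variational principle [14] and Kato's factorization of a perturbed resolvent [15].

Section II defines the model, and Sec. III reduces its response to a single bounded function. The theorems are proved in Sec. IV and evaluated for dipolar atoms in Sec. V. Section VI states their limits, and Sec. VII concludes.

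## II. Formulation

We take $N$ bosons of mass $m$ at temperature $T_0$, obeying Maxwell-Boltzmann statistics. The trap is harmonic, with frequencies $\omega_x=\omega_y=\omega_\perp\neq\omega_z$. The drive is the replacement

$$\omega_z^2\to\omega_z^2\,[1+\delta\sin\Omega t],\qquad \delta\ll1. \tag{1}$$

The dipoles point along $\hat{\boldsymbol\varepsilon}=(\sin\alpha,0,\cos\alpha)$. As in Ref. [4], the mean field is neglected.

Let $a$ be the scattering length and $a_d$ the dipole length, not both zero. The threshold amplitude for scattering between unit relative directions $\mathbf k$ and $\mathbf k'$ is [1]

$$f_{\rm scat}=-\sqrt2\left[a-\frac23a_d+a_d\,\frac{(\mathbf k\cdot\hat{\boldsymbol\varepsilon})^2+(\mathbf k'\cdot\hat{\boldsymbol\varepsilon})^2-2(\mathbf k\cdot\hat{\boldsymbol\varepsilon})(\mathbf k'\cdot\hat{\boldsymbol\varepsilon})(\mathbf k\cdot\mathbf k')}{1-(\mathbf k\cdot\mathbf k')^2}\right].$$

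The fraction is the squared projection of $\hat{\boldsymbol\varepsilon}$ on the scattering plane. The cross section thus depends only on the unit normal $\mathbf n$ to that plane:

$$|f_{\rm scat}|^2=2\Big[a+a_d\Big(\tfrac13-(\mathbf n\cdot\hat{\boldsymbol\varepsilon})^2\Big)\Big]^2\equiv\frac{\bar\sigma}{4\pi}\,w(\mathbf n),\qquad \bar\sigma=8\pi\Big(a^2+\tfrac{4}{45}a_d^2\Big). \tag{2}$$

The weight $w$ has mean one, and we call its maximum $w_{\max}$.

With $v_T=\sqrt{k_BT_0/m}$, the mean collision rate per atom is

$$\gamma=\frac{N\bar\sigma\,\omega_\perp^2\omega_z}{2\pi^2v_T^2}. \tag{3}$$

We measure velocities $\mathbf v$ in units of $v_T$, and positions $\mathbf r=(x,y,z)$ in units of $v_T/\omega_j$ along axis $j$. The equilibrium distribution is then proportional to $e^{-E}$, where $E=(r^2+v^2)/2$.

## III. Theoretical Methods

### A. The Linearized Boltzmann Equation

Writing $f=f_{\rm eq}(1+h)$ gives, to first order in $\delta$,

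$$(\partial_t+\mathcal S+L)h=-\delta\,\omega_z\sin(\Omega t)\,zv_z,\qquad \mathcal S=\sum_j\omega_j\,(v_j\partial_{r_j}-r_j\partial_{v_j}). \tag{4}$$

Here $L$ is the linearized collision operator. We denote the equilibrium average of $g^*h$ by $\langle g,h\rangle$, and the corresponding Hilbert space by $\mathcal H$.

The drive is switched on as $e^{\eta t}$, and we set $s=\eta+i\Omega$. The response function is

$$C(s)=\langle zv_z,G(s)\,zv_z\rangle,\qquad G(s)=(s+\mathcal S+L)^{-1}. \tag{5}$$

The drive changes the energy of an atom at the rate $\dot E=-\delta\,\omega_z\sin(\Omega t)\,zv_z$. The cycle-averaged absorbed power is therefore

$$\mathcal P(\Omega)=\tfrac12Nk_BT_0\,\delta^2\omega_z^2\lim_{\eta\downarrow0}\operatorname{Re}C(\eta+i\Omega). \tag{6}$$

We show below that this limit exists for almost every $\Omega$. At any other frequency, our statements hold for both the upper and the lower limit.

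The amplitudes $c_j=r_j+iv_j$ satisfy $\mathcal Sc_j=-i\omega_jc_j$. We assign the monomial $\prod_jc_j^{m_j}(c_j^*)^{m'_j}$ the index $\mathbf l=\mathbf m-\mathbf m'$. Its frequency $(l_x+l_y)\omega_\perp+l_z\omega_z$ lies in

$$\Lambda=\{j\omega_\perp+l\omega_z:\ j,l\in\mathbb Z\}.$$

A polynomial with $\mathcal Sh=-i\lambda h$ will be called a *free oscillation* of frequency $\lambda$. These polynomials are dense in the corresponding eigenspace of $\mathcal S$. The projectors $\Pi_\lambda$ on the eigenspaces sum to the identity.

### B. Collision Integrals

We describe a collision by

$$\mathbf r=\mathbf X/\sqrt2,\qquad \mathbf v_{1,2}=(\mathbf V\pm\mathbf u)/\sqrt2,\qquad \mathbf u=u\mathbf k,\qquad \mathbf u'=u\mathbf k'.$$

Among equilibrium collisions, the following variables are independent:

- $\mathbf X$ and $\mathbf V$, which are standard normal vectors;
- $u$, which has density proportional to $u^3e^{-u^2/2}$;
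- the pair $(\mathbf k,\mathbf k')$, which has density $w$ relative to the uniform measure.

Let $\mathbb E$ denote this average and $\mathcal K$ the space of square-integrable functions of a collision. With $\Delta h=h_1'+h_2'-h_1-h_2$, the usual symmetrization of the collision integral reads

$$\langle g,Lh\rangle=\frac\gamma4\,\mathbb E\,(\Delta g^*\,\Delta h),\qquad\text{that is,}\qquad L=\gamma D^\dagger D,\quad D=\tfrac12\Delta. \tag{7}$$

The drive enters through $\phi=v_z^2$. We define

$$\Gamma=\tfrac18\langle\phi,L\phi\rangle,\qquad \mathsf e=D\phi/\|D\phi\|. \tag{8}$$

Since $\Gamma=\langle c_z^2,Lc_z^2\rangle/\|c_z^2\|^2$, it is the damping rate that the Enskog equations give the axial mode for weak collisions.

Let $\gamma\nu(\mathbf r,\mathbf v)$ be the collision frequency of one atom. Each of the four states in $\Delta h$ has density $\nu$ relative to equilibrium, so

$$\|Dh\|\le2\|\sqrt\nu\,h\|. \tag{9}$$

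From $|\mathbf v-\mathbf v_2|\le v+v_2$ we obtain

$$\nu\le w_{\max}\,e^{-r^2/2}\big(2+\sqrt{\pi/2}\,v\big).$$

Over half a period of coordinate $j$, any trap orbit satisfies $\int|v_j|e^{-r_j^2/2}dt\le\sqrt{2\pi}/\omega_j$. Since $v\le\sum_j|v_j|$, along every orbit

$$\int_0^t\nu\,dt'\le5w_{\max}\big(t+\pi/\min_j\omega_j\big). \tag{10}$$

The last term can be omitted when $t$ is a common period of the three motions.

### C. Solution without Closure

Let $U_t=e^{-t\mathcal S}$ be transport along trap orbits, and define

$$G_0(s)=\int_0^\infty e^{-st}U_t\,dt,\qquad B(s)=DG_0(s)D^\dagger .$$

**Lemma 1.** *For $\eta>0$, $B(s)$ is bounded, $\operatorname{Re}B\ge0$, and $\|(1+\gamma B)^{-1}\|\le1$. For polynomially bounded $F$, the equation $(s+\mathcal S+L)g=F$ has exactly one solution with $g$ and $\sqrt\nu\,g$ in $\mathcal H$. It is $g=GF$, where*

$$G=G_0-\gamma\,G_0D^\dagger(1+\gamma B)^{-1}DG_0. \tag{11}$$

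*For every nonzero free oscillation $h$ of frequency $\lambda$,*

$$\operatorname{Re}\langle F,G(\eta+i\lambda)F\rangle\ \ge\ \frac{|\langle h,F\rangle|^2}{\eta\|h\|^2+\langle h,Lh\rangle}. \tag{12}$$

*Proof.* Transport preserves the equilibrium measure. For any kernel $\beta(t)$, the Cauchy-Schwarz inequality therefore gives

$$\Big\|\sqrt\nu\int\beta(t)U_t\,dt\,\sqrt\nu\Big\|\le\sup\int|\beta(t)|\,\nu(t)\,dt. \tag{13}$$

The supremum runs over all orbits, traversed in either direction. By Eqs. (9) and (10), $B$ is bounded. The same argument with one factor $\sqrt\nu$ shows that $G_0D^\dagger$ is bounded.

Since $\mathcal S$ is anti-Hermitian, $\operatorname{Re}\langle F_1,G_0F_1\rangle=\eta\|G_0F_1\|^2$ for $F_1\in\mathcal H$. This applies to $F_1=F-\gamma D^\dagger\chi$ when $\chi$ has bounded support, and extends to all $\chi\in\mathcal K$ by continuity. Taking $F=0$ gives $\operatorname{Re}B\ge0$, and hence the bound on the inverse.

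The kinetic equation is equivalent to $g=G_0(F-\gamma D^\dagger Dg)$. Applying $D$ gives $(1+\gamma B)Dg=DG_0F$. This determines $Dg$ and yields Eq. (11).

Taking $\chi=Dg$ in the identity above gives

$$\operatorname{Re}\langle F,g\rangle=\eta\|g\|^2+\gamma\|Dg\|^2.$$

At $s=\eta+i\lambda$, testing the kinetic equation with $h$ gives

$$\langle h,F\rangle=\eta\langle h,g\rangle+\gamma\langle Dh,Dg\rangle .$$

The Cauchy-Schwarz inequality now yields Eq. (12). ∎

Direct substitution shows that

$$G_0\,zv_z=\frac{s\,zv_z-\omega_z(v_z^2-z^2)}{s^2+4\omega_z^2}.$$

The adjoint $G_0^\dagger$ acts in the same way with $s\to s^*$ and $\omega_z\to-\omega_z$. Both $z^2$ and $zv_z$ are conserved in collisions, so Eq. (11) gives the exact formula

$$C(s)=\frac{s}{s^2+4\omega_z^2}+\frac{8\Gamma\omega_z^2}{(s^2+4\omega_z^2)^2}\,Z(s), \tag{14}$$

where

$$Z(s)=\langle\mathsf e,(1+\gamma B)^{-1}\mathsf e\rangle=1-\frac{\langle L\phi,G(s)L\phi\rangle}{8\Gamma}. \tag{15}$$

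The second equality follows from $DGL\phi=(1+\gamma B)^{-1}\gamma B\,D\phi$.

The function $Z$ is analytic and bounded for $\eta>0$, so it has boundary values almost everywhere. Set $R(\Omega)=\operatorname{Re}Z(0^++i\Omega)$. For $|\Omega|\ne2\omega_z$,

$$\mathcal P(\Omega)=\mathcal P_1(\Omega)\,R(\Omega),\qquad \mathcal P_1(\Omega)=\frac{4Nk_BT_0\,\delta^2\,\Gamma\,\omega_z^4}{(\Omega^2-4\omega_z^2)^2}. \tag{16}$$

Here $\mathcal P_1$ is the absorption to first order in the collision rate. All higher orders are contained in $R$.

### D. The Method of Averages

A linearized Gaussian ansatz projects Eq. (4) on quadratic polynomials. The nine equations of Ref. [4] retain $r_j^2$, $r_jv_j$ and $v_j^2$. This subspace is invariant under $\mathcal S$, so Eqs. (14)–(16) hold for the closure once $D$ is restricted to it.

If $\alpha=0$ or $a_d=0$, axial symmetry forces the quadratic part of $L\phi$ to be $6\Gamma Y$, where $Y(\mathbf v)=v_z^2-v^2/3$. Using $\langle Y,U_tY\rangle=\frac89\cos^2\omega_zt+\frac49\cos^2\omega_\perp t$, the Enskog approximation to $Z$ is

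$$Z_{\rm E}(s)=\left[1+\Gamma\left(\frac3s+\frac{2s}{s^2+4\omega_z^2}+\frac{s}{s^2+4\omega_\perp^2}\right)\right]^{-1}. \tag{17}$$

Inserting this in Eq. (14) and letting $s\to2i\omega_z$ gives $\operatorname{Re}C=1/(2\Gamma)$. The Enskog power at $\Omega=2\omega_z$ is thus, for every $\gamma$,

$$\mathcal P_{\rm E}=\frac{Nk_BT_0\,\delta^2\omega_z^2}{4\Gamma}. \tag{18}$$

For other dipole angles, Eq. (18) is the Enskog prediction in the limit of weak collisions.

## IV. Results

For $\lambda\in\Lambda$, define the *depth*

$$d_\lambda=\sup_h\frac{|\langle h,L\phi\rangle|^2}{\langle\phi,L\phi\rangle\,\langle h,Lh\rangle}\in[0,1]. \tag{19}$$

The supremum runs over free oscillations of frequency $\lambda$ with $Dh\neq0$. The depth does not depend on $\gamma$.

Its physical meaning is as follows. The drive maintains a small velocity anisotropy, which collisions dissipate. At $\Omega=\lambda$, collisions also excite a free oscillation that cancels part of this anisotropy. The excitation and the damping of that oscillation are both proportional to $\gamma$, so the cancellation survives as $\gamma\to0$.

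### A. Bounds at Every Collision Rate

**Theorem 1.** *The following hold for all $\gamma>0$.*

*(a) $0\le R(\Omega)\le1$.*

*(b) $R(\lambda)\le1-d_\lambda$ for every $\lambda\in\Lambda$.*

*(c) The missing absorption obeys the sum rule*

$$\int_{-\infty}^\infty[1-R(\Omega)]\,d\Omega=\frac{\pi\|L\phi\|^2}{8\Gamma}. \tag{20}$$

*A second-moment closure, with or without off-diagonal moments, gives at most the fraction $3\sqrt3/8<0.65$ of this area.*

*Proof.* The operator $(1+\gamma B)^{-1}$ is a contraction with nonnegative real part, which proves (a). Part (b) is Eq. (12) with $F=L\phi$ and $\eta\downarrow0$, combined with Eq. (15).

For (c), the bounded harmonic function $1-\operatorname{Re}Z$ is the Poisson integral of $1-R$. For real $s=\eta$,

$$\eta\,[1-\operatorname{Re}Z(\eta)]=\frac1\pi\int\frac{\eta^2}{\eta^2+\Omega^2}\,[1-R(\Omega)]\,d\Omega .$$

Let $\eta\to\infty$. The right side converges monotonically to $\pi^{-1}\int(1-R)\,d\Omega$. Because $|L\phi|$ is bounded by a polynomial in the conserved energy, both $\|DG_0L\phi\|$ and $\|DG_0^\dagger L\phi\|$ are $O(1/\eta)$. Equation (11) then gives $\eta\langle L\phi,GL\phi\rangle\to\|L\phi\|^2$, which proves Eq. (20).

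A closure obeys the same sum rule with $L\phi$ replaced by its projection. Now $L\phi=e^{-r^2/2}F(\mathbf v)$, with $F$ orthogonal to $1$ and $\mathbf v$. Its projection on quadratic polynomials is therefore $\langle e^{-r^2/2}\rangle$ times the quadratic part of $F$. The ratio of the two areas is at most

$$\frac{\langle e^{-r^2/2}\rangle^2}{\langle e^{-r^2}\rangle}=\frac{3\sqrt3}{8}.\qquad∎$$

### B. Selection Rule

**Theorem 2.** *The depth $d_\lambda$ is positive if and only if $\lambda$ can be written as $j\omega_\perp+l\omega_z$ with either*

*(i) $j$ and $l$ both even, or*

*(ii) $j$ and $l$ both odd, and $a_d\sin2\alpha\ne0$.*

*Proof.* By Eq. (19), $d_\lambda>0$ exactly when $L\phi$ has a nonzero component whose index $\mathbf l$ has frequency $\lambda$.

*Reduction to the sphere.* The exponentials $e^{\mathbf p\cdot\mathbf r+\mathbf q\cdot\mathbf v}$ span a dense subspace of $\mathcal H$. Averaging over $\mathbf X$ and $\mathbf V$ in Eq. (7) gives

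$$\langle e^{\mathbf p\cdot\mathbf r+\mathbf q\cdot\mathbf v},L\phi\rangle=\gamma\,e^{(p^2+q^2)/4}\;\mathbb E\Big\{\cosh\Big(\frac{\mathbf q\cdot\mathbf u}{\sqrt2}\Big)\big(u_z^2-u_z'^2\big)\Big\}. \tag{21}$$

Set $(q_j,p_j)=\rho_j(\cos\theta_j,\sin\theta_j)$. Resolving $L\phi$ by index amounts to Fourier analysis of Eq. (21) in the angles $\theta_j$. The exponential prefactor does not depend on these angles.

In the expectation, the Taylor coefficient of $\prod_jq_j^{m_j}$ is a positive multiple of $\oint K(\mathbf k)\prod_jk_j^{m_j}\,d\mathbf k$, where

$$K(\mathbf k)=\oint\frac{d\mathbf k'}{4\pi}\,w\,(k_z^2-k_z'^2).$$

The function $\cos^m\theta$ contains the harmonic $l$ exactly when $m=|l|,|l|+2,\dots$. Different $\mathbf m$ carry different powers of the $\rho_j$ and cannot cancel. The component of index $\mathbf l$ therefore vanishes exactly when all moments of $K$ with $m_j=|l_j|,|l_j|+2,\dots$ vanish. By the Weierstrass theorem, this means that $K$ has no part with parities $(-1)^{l_j}$ in the variables $k_j$.

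*The allowed parities.* The function $K$ is invariant under $\mathbf k\to-\mathbf k$ and under $k_y\to-k_y$. Only the classes (even, even, even) and (odd, even, odd) can occur. The first is always present, because $\oint k_z^2K\,d\mathbf k$ is a positive multiple of $\Gamma$. This gives case (i).

If $a_d\sin2\alpha=0$, reflection in $x$ is a symmetry and the second class is absent. Suppose instead that $a_d\sin2\alpha\ne0$. Writing $\mathbf k'=\mathbf k\cos\theta+(\mathbf n\times\mathbf k)\sin\theta$ and averaging over $\theta$ gives

$$K=\tfrac23\big\langle w\,\big(k_z^2-(\mathbf n\times\mathbf k)_z^2\big)\big\rangle_{\mathbf n\perp\mathbf k}.$$

Take $\mathbf k=(\sin\vartheta,0,\cos\vartheta)$, and put $b=a+a_d/3$ and $\zeta=a_d\sin^2(\vartheta-\alpha)$. The average over $\mathbf n$ is

$$K\propto\cos^2\vartheta\,\big(b^2-b\zeta+\tfrac38\zeta^2\big)-\sin^2\vartheta\,\big(\tfrac12b^2-\tfrac14b\zeta+\tfrac1{16}\zeta^2\big).$$

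If the second class were absent, this $\pi$-periodic function would be even in $\vartheta$. Its sixth harmonic is $\frac7{512}a_d^2\cos(6\vartheta-4\alpha)$. Evenness would force $\sin4\alpha=0$, and hence $\sin^2\alpha=\frac12$. The slopes at $\vartheta=0$ and $\pi/2$ would also vanish, which requires both $b=3a_d/8$ and $b=a_d/4$. This is impossible, and case (ii) follows. ∎

A closure of finite polynomial degree contains only finitely many frequencies, so no such closure reproduces all of these windows.

### C. Line Shapes for Weak Collisions

The operator $\Pi_\lambda D^\dagger$ is bounded, since $\|\Pi_\lambda D^\dagger\chi\|\le\eta\|G_0(\eta+i\lambda)D^\dagger\chi\|$. Thus $B_\lambda=D\Pi_\lambda D^\dagger$ is bounded and nonnegative. Let $\mu_\lambda$ be its spectral measure in the state $\mathsf e$. The window profile is the superposition of Lorentzians

$$W_\lambda(\xi)=\int_{\rho>0}\frac{\rho^2}{\rho^2+\xi^2}\,d\mu_\lambda(\rho), \tag{22}$$

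which does not depend on $\gamma$.

**Theorem 3.** *The profile satisfies $W_\lambda(0)=d_\lambda$. Fix the trap frequencies, $a$, $a_d$ and $\alpha$.*

*(a) In any trap, as $\gamma\to0$, $R(\Omega)\to1$ for $\Omega\notin\Lambda$, and $R(\lambda+\gamma\xi)\to1-W_\lambda(\xi)$ for $\lambda\in\Lambda$ and $\xi\ne0$. The windows exhaust the sum rule (20), whose value is proportional to $\gamma$:*

$$\int\Big|1-R(\Omega)-\sum_{\lambda\in\Lambda}W_\lambda\Big(\frac{\Omega-\lambda}\gamma\Big)\Big|\,d\Omega=o(\gamma). \tag{23}$$

*(b) Suppose the trap is commensurate, so that $\Lambda=\omega_0\mathbb Z$. For every real $\Omega$ and every $\gamma>0$, with $\lambda$ a nearest point of $\Lambda$,*

$$\Big|R(\Omega)-1+W_\lambda\Big(\frac{\Omega-\lambda}\gamma\Big)\Big|\le40\pi w_{\max}\frac{\gamma}{\omega_0}. \tag{24}$$

*In particular, the bound of Theorem 1(b) is then attained as $\gamma\to0$.*

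*Proof.* The kernel of $B_\lambda$ consists of the vectors orthogonal to $Dh$ for all free oscillations $h$ of frequency $\lambda$. Hence $W_\lambda(0)$ is the squared projection of $\mathsf e$ on the closure of these $Dh$. By Eq. (19), this is $d_\lambda$.

(a) Appendix B constructs a dense subspace $\mathcal X\subset\mathcal K$ on which $D^\dagger\chi$ equals $e^{-E}$ times a polynomial. For $\chi\in\mathcal X$, the sum

$$B(s)\chi=\sum_{\lambda'\in\Lambda}\frac{B_{\lambda'}\chi}{s-i\lambda'}$$

therefore has finitely many terms, even when $\Lambda$ is dense.

Put $s=\eta+i(\lambda+\gamma\xi)$ and $M=B_\lambda/(i\xi)$. Letting $\eta\downarrow0$ and then $\gamma\to0$ gives $\gamma B\chi\to M\chi$. By Lemma 1,

$$\|(1+\gamma B)^{-1}(1+M)\chi-\chi\|\le\|(M-\gamma B)\chi\|\to0 .$$

The operator $M$ is bounded and anti-Hermitian, so $(1+M)\mathcal X$ is dense. Thus $(1+\gamma B)^{-1}\to(1+M)^{-1}$ strongly. The real part of the expectation in $\mathsf e$ tends to $1-W_\lambda(\xi)$. For fixed $\Omega\notin\Lambda$, the same argument applies with $M=0$.

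The areas of the profiles add up to

$$\gamma\sum_\lambda\int W_\lambda\,d\xi=\pi\gamma\sum_\lambda\|\Pi_\lambda D^\dagger\mathsf e\|^2=\frac{\pi\|L\phi\|^2}{8\Gamma},$$

which is the whole of Eq. (20). Given $\epsilon>0$, choose finitely many windows and a bounded range of $\xi$ that carry all but $\epsilon\gamma$ of this area. For small $\gamma$ the corresponding frequency intervals are disjoint. On them, dominated convergence shows that $1-R$ differs from the chosen profiles by $o(\gamma)$ in $L^1$. Outside them, $1-R\ge0$ has area at most $\epsilon\gamma+o(\gamma)$, by Eq. (20). Since $\epsilon$ is arbitrary, Eq. (23) follows.

(b) All orbits have the period $\tau=2\pi/\omega_0$. With $s_\lambda=s-i\lambda$,

$$G_0(s)-\frac{\Pi_\lambda}{s_\lambda}=\int_0^\tau e^{-i\lambda t}\beta(t)\,U_t\,dt,\qquad \beta(t)=\frac{e^{-s_\lambda t}}{1-e^{-s_\lambda\tau}}-\frac1{s_\lambda\tau}.$$

At $\eta=0$, put $\theta=(\Omega-\lambda)\tau/2$, so that $|\theta|\le\pi/2$. Then

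$$|\beta|=\frac12\left|\frac{e^{i\theta(1-2t/\tau)}}{\sin\theta}-\frac1\theta\right|\le\frac12\left(\frac1{|\sin\theta|}-\frac1{|\theta|}+1\right)\le1-\frac1\pi .$$

The singularity of $\beta$ at $s_\lambda=0$ is removable, so $|\beta|\le1$ for small $\eta$. Equations (9), (10) and (13) now give

$$\|B-B_\lambda/s_\lambda\|\le20w_{\max}\tau .$$

Both $(1+\gamma B)^{-1}$ and $(1+\gamma B_\lambda/s_\lambda)^{-1}$ are contractions, so they differ in norm by at most $20w_{\max}\gamma\tau$. Taking the expectation in $\mathsf e$ and letting $\eta\downarrow0$ proves Eq. (24). ∎

### D. The Dark Frequency

The free oscillation $h=c_x^2+c_y^2$ has $Dh=D\phi$, so $d_{2\omega_\perp}=1$. The gas therefore absorbs nothing at $\Omega=2\omega_\perp$. This zero is already present in Eq. (17), and it is the small-amplitude form of the exact scaling solution of Papoular and Stringari [16]. No other window extinguishes the absorption.

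**Theorem 4.** *If $a\ne-a_d/3$, then for every $\gamma>0$ the only positive frequency at which $\mathcal P$ vanishes is $2\omega_\perp$.*

*Proof.* Appendix B gives $\chi_0\in\mathcal K$ with $D^\dagger\chi_0=e^{-E}Y(\mathbf v)$. This function contains only the frequencies $0$, $\pm2\omega_z$ and $\pm2\omega_\perp$. At any other frequency, $B^\dagger\chi_0$ stays bounded as $\eta\downarrow0$. Also $\langle\chi_0,\mathsf e\rangle\propto\langle e^{-E}Y,Y\rangle\ne0$.

Let $\chi=(1+\gamma B)^{-1}\mathsf e$. Then

$$\operatorname{Re}Z\ge\|\chi\|^2\ge\frac{|\langle\chi_0,\mathsf e\rangle|^2}{\|(1+\gamma B^\dagger)\chi_0\|^2},$$

which stays positive in the limit. At $\Omega=2\omega_z$, positivity follows from Eq. (12) with $F=zv_z$ and $h=c_z^2$. ∎

## V. Linear Response of a Dipolar Gas

Every trial polynomial in Eq. (12) gives a rigorous bound. The required integrals are evaluated in Appendix A. For the axial lines, the cross section enters only through

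$$S_r=1-\frac{r}{2r+3}\,b_2P_2(\cos\alpha)+\frac{3r(r-1)}{2(2r+3)(2r+5)}\,b_4P_4(\cos\alpha), \tag{25}$$

where $P_2$ and $P_4$ are Legendre polynomials and

$$b_2=\frac{\frac8{63}a_d^2-\frac43aa_d}{a^2+\frac4{45}a_d^2},\qquad b_4=\frac{\frac8{35}a_d^2}{a^2+\frac4{45}a_d^2}.$$

In particular, $\Gamma=2\gamma S_2/15$.

*The main resonance.* Take $F=zv_z$, and let $h$ be the best combination of $c_z^2$ and $c_z^2(E_\perp-2)$, where $E_\perp$ is the radial energy. For every collision rate,

$$\frac{\mathcal P(2\omega_z)}{\mathcal P_{\rm E}}\ge\frac1{1-\kappa},\qquad \kappa=\frac{(12S_3-7S_2)^2}{7S_2\,(35S_1+7S_2-36S_3+28S_4)}. \tag{26}$$

For isotropic scattering the bound is $238/213$. The second trial function lets atoms with large radial energy, which collide less often, oscillate with a larger amplitude.

*The window at $4\omega_z$.* The choice $h=c_z^4$ gives

$$d_{4\omega_z}\ge d^*\equiv\frac{72\,S_3^2}{49\,S_2\,(9S_2+2S_4)}. \tag{27}$$

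For isotropic scattering $d^*=72/539$. The suppression survives a finite frequency resolution $\eta$, since Eq. (12) gives

$$1-\operatorname{Re}Z(\eta+4i\omega_z)\ge\frac{d^*\,\Gamma_4}{\eta+\Gamma_4},\qquad \Gamma_4=\frac{\gamma\,(9S_2+2S_4)}{45}. \tag{28}$$

Table I evaluates Eqs. (26) and (27) for the three gases compared in Ref. [4].

**Table I.** Lower bounds valid at every collision rate, rounded down. For $^{164}$Dy, $a=92$ and $a_d=199$ Bohr radii [4].

| Scatterers | $\alpha$ | $\mathcal P(2\omega_z)/\mathcal P_{\rm E}$ | $1-R(4\omega_z)$ |
|---|---|---|---|
| Isotropic ($a_d=0$) | any | 1.117 | 0.133 |
| $^{164}$Dy | $0^\circ$ | 1.191 | 0.150 |
| $^{164}$Dy | $45^\circ$ | 1.123 | 0.134 |
| $^{164}$Dy | $90^\circ$ | 1.090 | 0.125 |
| Purely dipolar ($a=0$) | $0^\circ$ | 1.152 | 0.146 |
| Purely dipolar ($a=0$) | $90^\circ$ | 1.173 | 0.147 |

The dysprosium cloud of Ref. [4] has $\omega_z=2\pi\times40$ Hz, $\omega_\perp=10\,\omega_z$ and $\gamma\approx251\ {\rm s}^{-1}$. At $\alpha=0$, Eq. (17) predicts $R(4\omega_z)\approx0.93$, whereas the exact value is at most $0.85$. The Enskog equations thus underestimate the steady heating of this cloud at 80 Hz and overestimate it at 160 Hz.

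*Windows opened by tilting the dipoles.* The lowest-order windows of type (ii) lie at the scissors frequencies $\omega_\perp\pm\omega_z$. At $\alpha=45^\circ$, the trial functions $c_xc_z$ and $c_xc_z^*$ give

$$d_{\omega_\perp\pm\omega_z}\ge\frac{3(\ell_0-\ell_2)^2}{(\ell_0+12\ell_1+3\ell_2)(3\ell_0+\ell_2)}, \tag{29}$$

where

$$\ell_0=63a^2+24aa_d+4a_d^2,\quad \ell_1=63a^2+12aa_d+4a_d^2,\quad \ell_2=63a^2-24aa_d+8a_d^2 .$$

This bound exceeds 3% for $^{164}$Dy and equals $54/209\approx26\%$ at $a=-a_d/6$. The trap and the drive are both axially symmetric, so these windows arise entirely from the anisotropy of the collisions.

## VI. Discussion of Limitations

All results concern the steady response of the classical Boltzmann equation to first order in $\delta$. Mean fields, anharmonicity and the change of temperature during the drive are excluded. The closure is exact to first order in $\gamma t$, so our bounds do not conflict with the short-time agreement with Monte Carlo simulations found in Ref. [4].

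Equations (26)–(29) are lower bounds, and larger polynomial spaces may improve them. The constant in Eq. (24) is too large to be informative at $\gamma\approx\omega_z$. There the bounds and the sum rule still apply, but we have not determined the line shapes. For incommensurate traps, the limit at the exact center of a window is bounded by Theorem 1(b), but we have not shown that the bound is attained.

## VII. Conclusions

The linear response of a trapped dipolar gas can be controlled without assuming a Gaussian distribution. The absorption equals its first-order value times a factor between zero and one. That factor obeys an exact sum rule and is suppressed at infinitely many combinations of the trap frequencies. For weak collisions, these transparency windows account for its entire deviation from unity.

For dysprosium, the corrections to the Enskog equations are of order ten percent or more, and they persist in an arbitrarily dilute gas. The windows at $\omega_\perp\pm\omega_z$ can be opened by rotating the magnetic field, which makes heating spectroscopy a possible probe of the anisotropic cross section.

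## Appendix A: The Dipolar Collision Integrals

For a function of the relative velocity, write $[F]=F(\mathbf u')-F(\mathbf u)$. Then $\Delta\phi=[u_z^2]$. The radial moments are $\mathbb E\,u^{2r}=2^r(r+1)!$.

**1. Angular moments.** Given $\mathbf n$, the vectors $\mathbf k$ and $\mathbf k'$ have in-plane angles $\psi$ and $\psi+\theta$. Both $\psi$ and $\cos\theta$ are uniform and independent of $\mathbf n$, and $k_z=\sqrt{1-n_z^2}\,\cos\psi$.

For even $j$ and $l$, the conditional mean of $[k_z^j][k_z^l]$ is therefore a constant times $(1-n_z^2)^r$, with $r=(j+l)/2$. The weight $w$ multiplies the isotropic result by

$$S_r=\frac{\oint w\,(1-n_z^2)^r\,d\mathbf n}{\oint(1-n_z^2)^r\,d\mathbf n}.$$

Since $P_2^2=\frac15+\frac27P_2+\frac{18}{35}P_4$, Eq. (2) gives $w=1+b_2P_2(\mathbf n\cdot\hat{\boldsymbol\varepsilon})+b_4P_4(\mathbf n\cdot\hat{\boldsymbol\varepsilon})$. Under the weight $(1-n_z^2)^r$, the means of $n_z^2$ and $n_z^4$ are $1/(2r+3)$ and $3/\{(2r+3)(2r+5)\}$. The addition theorem then yields Eq. (25).

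For isotropic scattering, $k_z$ and $k_z'$ are independent and uniform. Hence

$$\mathbb E\,[k_z^j][k_z^l]=\frac{2jl\,S_{(j+l)/2}}{(j+1)(l+1)(j+l+1)}. \tag{A1}$$

In particular,

$$\mathbb E[u_z^2]^2=\tfrac{64}{15}S_2,\qquad \mathbb E[u_z^2][u_z^4]=\tfrac{1024}{35}S_3,\qquad \mathbb E[u_z^4]^2=\tfrac{4096}{15}S_4. \tag{A2}$$

The conditional mean of $|[k_z\mathbf k]|^2=k_z^2+k_z'^2-2k_zk_z'\cos\theta$ is $\frac23(1-n_z^2)$. Subtracting the axial component gives

$$\mathbb E\,|[u_z\mathbf u_\perp]|^2=\tfrac{32}{15}(5S_1-2S_2). \tag{A3}$$

**2. The window at $4\omega_z$.** The two partners have $c_z=(A\pm iu_z)/\sqrt2$, where $A=X_z+iV_z$. Distinct powers of $A$ are orthogonal, and $\mathbb E|A|^{2m}=2^mm!$. We find

$$\Delta c_z^4=\tfrac12[u_z^4]-3A^2[u_z^2].$$

By Eq. (A2),

$$\mathbb E(\Delta\phi\,\Delta c_z^4)=\tfrac{512}{35}S_3,\qquad \mathbb E|\Delta c_z^4|^2=\tfrac{512}{15}(9S_2+2S_4).$$

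Together with $\|c_z^4\|^2=384$, these give Eqs. (27) and (28).

**3. The main resonance.** Let $h_0=c_z^2$ and $h_1=c_z^2(E_\perp-2)$. Then $|\langle h_0,zv_z\rangle|=2$ and $\langle h_1,zv_z\rangle=0$.

The partners have radial energies $Q+u_\perp^2/4\pm\mathbf V_\perp\cdot\mathbf u_\perp/2$. Here $Q=(X_\perp^2+V_\perp^2)/4$ has mean $1$ and variance $\frac12$. Therefore $\Delta h_0=-[u_z^2]$, and

$$\Delta h_1=-\tfrac14A^2[u_z^2]-(Q-1)[u_z^2]+iA\,\mathbf V_\perp\cdot[u_z\mathbf u_\perp]+\big([u_z^2]-\tfrac14[u_z^2u_\perp^2]\big).$$

These four terms are mutually orthogonal. Since $u_z^2u_\perp^2=u^4(k_z^2-k_z^4)$, Eq. (A1) gives

$$\mathbb E[u_z^2][u_z^2u_\perp^2]=\tfrac{64}{15}\big(8S_2-\tfrac{48}7S_3\big),\qquad \mathbb E[u_z^2u_\perp^2]^2=\tfrac{64}{15}\big(80S_2-\tfrac{960}7S_3+64S_4\big).$$

In units of $16\gamma/15$, the matrix $L_{ij}=\langle h_i,Lh_j\rangle$ is then

$$L_{00}=S_2,\qquad L_{01}=S_2-\tfrac{12}7S_3,\qquad L_{11}=5S_1+S_2-\tfrac{36}7S_3+4S_4 .$$

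The minimum of $\langle h,Lh\rangle$ over $h=h_0+{\rm const}\times h_1$ is $8\Gamma(1-\kappa)$, with $\kappa=L_{01}^2/(L_{00}L_{11})$. Equations (6) and (12) now give Eq. (26).

**4. The scissors windows.** Since $\Delta(c_xc_z^*)=-\Delta(c_xc_z)=[u_xu_z]$, only traceless quadratic forms in $\mathbf u$ are needed. By axial symmetry about $\hat{\boldsymbol\varepsilon}$, the collision form on this space has one eigenvalue for each azimuthal number $|m|=0,1,2$.

By Eqs. (A2) and (A3), these eigenvalues, relative to the isotropic value, are

$$S_2\big|_{\alpha=0},\qquad \tfrac13(5S_1-2S_2)\big|_{\alpha=0},\qquad \tfrac13\big(4S_2\big|_{\alpha=90^\circ}-S_2\big|_{\alpha=0}\big).$$

The last expression uses the weights $\frac14$ and $\frac34$ that $Y$ has in $|m|=0$ and $2$ at $\alpha=90^\circ$. The three values are proportional to $\ell_0,\ell_1,\ell_2$. The same combinations appear in the viscosities of Ref. [7].

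At $\alpha=45^\circ$, the normalized forms $Y(\mathbf u)$ and $u_xu_z$ have components $(\frac14,\frac{\sqrt3}2,\frac{\sqrt3}4)$ and $\pm(-\frac{\sqrt3}2,0,\frac12)$ in this eigenbasis. Equation (19) then gives Eq. (29).

## Appendix B: Sources with Finitely Many Frequencies

**1. The dense subspace.** Let $\mathcal X$ be the span of the functions

$$\chi=e^{-(V^2+u^2)/2}\,u^{2n-1}\,p(\mathbf X,\mathbf V)\,H(\mathbf k,\mathbf k').$$

Here $p$ and $H$ are polynomials, and $n$ is any integer above a threshold that depends on $H$. For fixed $H$, polynomials in $\mathbf X$, $\mathbf V$ and $u^2$ are complete, because the relevant weight has exponential moments. Polynomials $H$ are complete on the product of spheres. Hence $\mathcal X$ is dense in $\mathcal K$.

The collision measure is invariant under exchange of the partners and under $\mathbf k\leftrightarrow\mathbf k'$. Using $V^2+u^2=v^2+v_2^2$, we obtain

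$$D^\dagger\chi\propto e^{-E}\int d^3v_2\;e^{-v_2^2}\,u^{2n}\,p\oint d\mathbf k'\,w\,\widetilde H, \tag{B1}$$

where

$$\widetilde H=H(\mathbf k,\mathbf k')+H(-\mathbf k,-\mathbf k')-H(\mathbf k',\mathbf k)-H(-\mathbf k',-\mathbf k).$$

Substitute $\mathbf k'=\mathbf k\cos\theta+(\mathbf n\times\mathbf k)\sin\theta$. By Eq. (2), the angular integrand becomes a polynomial in $\mathbf k$ and $\mathbf n$. The moments of $\mathbf n$ on the circle normal to $\mathbf k$ are polynomials in $\delta_{ij}-k_ik_j$. The angular integral is therefore a polynomial in $\mathbf k$, and it is even.

For large enough $n$, multiplication by $u^{2n}$ turns it into a polynomial in $\mathbf u=(\mathbf v-\mathbf v_2)/\sqrt2$. The Gaussian integral over $\mathbf v_2$ leaves $e^{-E}$ times a polynomial in $\mathbf r$ and $\mathbf v$. Since $E$ is conserved along orbits, this function contains finitely many frequencies.

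**2. The vector $\chi_0$.** By Eq. (2), the total cross section can vanish for some direction only if $a=-a_d/3$. Otherwise, the self-adjoint operator

$$\Psi\mapsto\oint d\mathbf k'\,w\,\{\Psi(\mathbf k)-\Psi(\mathbf k')\}$$

is an invertible multiplication operator minus a Hilbert-Schmidt operator. Its kernel consists of the constants, because $w>0$ almost everywhere.

The function $Y(\mathbf k)$ has zero mean. By the Fredholm alternative, it is the image of a square-integrable $\Psi$, which may be taken even. Set

$$\chi_0\propto e^{-(V^2+u^2)/2}\,u\,\{\Psi(\mathbf k)-\Psi(\mathbf k')\}.$$

The calculation leading to Eq. (B1) gives

$$D^\dagger\chi_0\propto e^{-E}\int d^3v_2\,e^{-v_2^2}\,Y(\mathbf v-\mathbf v_2)\propto e^{-E}\,Y(\mathbf v),$$

with nonzero constants of proportionality.
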